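\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,total={6in,8.6in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Beyond the density hypothesis for paramodular groups of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{{\rm Sp}_4}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\rad}{{\rm rad}}

\begin{document}

\begin{abstract}
We count non-tempered Siegel--Maa\ss\ forms for the paramodular group of arbitrary level $q$ and covolume $\mathcal{V}\asymp q^2$. The number of generic forms with bounded spectral parameter that miss temperedness by at least $\sigma$ is shown to be $O(\mathcal{V}^{1-\frac53\sigma+\epsilon})$ for every $q$, and $O(\mathcal{V}^{1-2\sigma+\epsilon})$ on average over $q$. The exponents known before were $1-\sigma$ for square-free $q$ and $1-\frac98\sigma$ for prime $q$. The resulting bound for the full discrete spectrum is sharp for $\sigma\geq\frac{3}{10}$.
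\end{abstract}

\maketitle

\section{Introduction}

Cusp forms on $\Sp$ that are not CAP are expected to be tempered. For many purposes it suffices to know that the exceptions are few, and that they get fewer as one moves away from the tempered spectrum. Sarnak's density hypothesis \cite{SX} is the standard quantitative form of this principle. For paramodular groups of square-free level it was proved, with room to spare, by Assing \cite{As}. In this note we remove the condition on the level and substantially increase the saving.

\subsection{The main results}

Let $\Gamma_{\rm pa}(q)$ be the paramodular group \eqref{para}, and let $\mathcal{V}_q\asymp q^2$ be the volume of $\Gamma_{\rm pa}(q)\backslash\mathbb{H}_2$. A joint eigenfunction $\varpi$ of the invariant differential operators has a spectral parameter $\mu=(\mu_1,\mu_2)$. We normalize it as in \cite{As}: tempered forms have $\mu\in(i\R)^2$, and the constant function has $\mu=(\frac32,\frac12)$. Put $\sigma_\varpi=\max_j|\Re\mu_j|$. For $M>2$ let $N_q(\sigma;M)$ be the number of forms with $\|\mu\|\leq M$ and $\sigma_\varpi\geq\sigma$ in an orthogonal eigenbasis of $L^2_{\rm disc}(\Gamma_{\rm pa}(q)\backslash\mathbb{H}_2)$. The contribution of generic cuspidal representations is denoted by $N_q^{\rm gen}(\sigma;M)$.

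The density hypothesis asks for $N_q(\sigma;M)\ll\mathcal{V}_q^{1-\frac23\sigma+\epsilon}$. Assing \cite[Theorems~1.1 and 5.6]{As} proved
\begin{equation}\label{old}
 N_q(\sigma;M)\ll\mathcal{V}_q^{1-\sigma+\epsilon}+1\quad(q\text{ square-free}),\qquad
 N^{\rm gen}_q(\sigma;M)\ll\mathcal{V}_q^{1-\frac98\sigma+\epsilon}\quad(q\text{ prime}).
\end{equation}
Our first result improves both estimates and holds at every level.

\begin{theorem}\label{main}
For all $q\geq1$ and $0\leq\sigma\leq\frac12$ we have
\[
 N_q^{\rm gen}(\sigma;M)\ll_{M,\epsilon}\mathcal{V}_q^{1-\frac53\sigma+\epsilon}
 \quad\text{and}\quad
 N_q(\sigma;M)\ll_{M,\epsilon}\mathcal{V}_q^{1-\frac53\sigma+\epsilon}+\mathcal{V}_q^{\frac12+\epsilon}.
\]
Only the constant function has $\sigma_\varpi>\frac12$.
\end{theorem}

The term $\mathcal{V}_q^{1/2}$ counts Saito--Kurokawa lifts. These have $\sigma_\varpi=\frac12$, and they show that this term cannot be lowered (see \cite[Section~1.3]{As}). Hence the second bound is sharp on the whole interval $\frac3{10}\leq\sigma\leq\frac12$. The results of \cite{As} give the sharp bound for $\sigma>\frac9{22}$.

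For the generic spectrum the natural goal is the exponent $1-2\sigma$, which interpolates between the tempered spectrum and the Jacquet--Shalika bound $\sigma_\varpi<\frac12$. We reach it on average over the level.

\begin{theorem}\label{average}
For all $Q\geq1$ and $0\leq\sigma\leq\frac12$ we have
\[
 \frac1Q\sum_{q\leq Q}N_q^{\rm gen}(\sigma;M)\ll_{M,\epsilon}(Q^2)^{1-2\sigma+\epsilon}
 \quad\text{and}\quad
 \frac1Q\sum_{q\leq Q}N_q(\sigma;M)\ll_{M,\epsilon}(Q^2)^{1-2\sigma+\epsilon}+Q^{1+\epsilon}.
\]
\end{theorem}

\subsection{The methods}

The framework is that of Iwaniec \cite{Iw} and Blomer \cite{Bl}, which was brought to $\Sp$ in \cite{Man,As}. One bounds the norm of a Poincar\'e series that gives a generic form the weight $Z^{2\sigma_\varpi}$, and one tries to take $Z$ large. In \cite{As} the Kloosterman sums are estimated one at a time. This allows $Z=q$, or $Z=q^{9/8}$ for prime $q$.

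We use the coarser Bruhat decomposition with respect to the Klingen parabolic. Its middle cell contributes nothing as long as $Z$ is small compared with $q^2$. In the big cell we fix only the first modulus $qc$. The entire sum over the second modulus then becomes a sum of inner products on $\Gamma_1(m)\backslash\SL_2(\R)$ with $m\mid c$. Each of them involves a finite Radon transform, whose norm is controlled by Gau\ss\ sums. The Cauchy--Schwarz inequality thus detects cancellation between different Kloosterman sums, and we can take $Z=q^{5/3}$. The arithmetic of $q$ enters only through an additive character modulo $m$. A sum over $q$ therefore removes the largest terms, and $Z=q^{2-\epsilon}$ becomes admissible.

On the spectral side we need a lower bound for the first Fourier coefficient of a newform. In \cite{As} it comes from a formula of Chen and Ichino \cite{CI}, which is the reason for the square-free condition. We use the theta lift to $\GL_4$ and the Rallis inner product formula. This is the route by which Furusawa and Morimoto \cite{FM} proved the Lapid--Mao conjecture for tempered representations of ${\rm GSp}_4$. Since an inequality is enough for us, a positivity argument handles the ramified places without temperedness. The non-generic spectrum is treated by Arthur's classification, exactly as in \cite{As}.

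\subsection{Further discussion}

Density theorems in the level aspect for $\GL_n$ can be found in \cite{Bl,AB,ABN}. The spectral aspect for ${\rm GSp}_4$ is studied in \cite{CLM}, and a geometric criterion for cocompact towers is given in \cite{Lu}. Methods based on Rankin--Selberg $L$-functions \cite{LP} apply to arbitrary families on $\GL_4$, but they are strongest when $\sigma$ is close to $\frac12$. We add some comments.

\begin{itemize}
\item We have not been able to prove the exponent $1-2\sigma$ for an individual level. The only obstruction is the first term in \eqref{termbound}, in particular for $\delta=1$ and $l=m\asymp Z/q$. Any further progress needs additional cancellation in these terms.
\item Several ingredients have precedents in lower rank. Long element Kloosterman sums for $\SL_3$ are expressed through classical ones in \cite{KN}. Sums of classical Kloosterman sums with periodic weights are related to forms with nebentypus in \cite{BM}. The extra saving available for $\Gamma_1(m)$ is used in \cite{Hu}, and the gain from a level average goes back to \cite{DI}. Paramodular vectors are studied through the theta correspondence with $\GL_4$ in \cite{Ok}.
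\item The argument also counts exceptions at a finite place, see Remark~\ref{finite}.
\end{itemize}

\section{Notation and preliminaries}

Implied constants may depend on $M$, on $\epsilon$ and on fixed test functions. The value of $\epsilon$ may change from line to line. We write $\varphi$ for Euler's function and $\rad(m)=\prod_{p\mid m}p$.

\subsection{Matrices and subgroups}

Let $e_1,e_2,f_1,f_2$ be a symplectic basis of $\Q^4$ with $\langle e_i,f_i\rangle=1$. We identify the span of $e_2,f_2$ with $\Q^2$, so that $e_2=(1,0)^\top$. For $u\in\Q^2$ let $u^*$ be the row vector $\langle u,\cdot\rangle$. Matrices are written in blocks according to $\Q e_1\oplus\Q^2\oplus\Q f_1$. The paramodular group is the stabilizer of the lattice $\Lambda=\Z e_1\oplus\Z^2\oplus q\Z f_1$, that is,
\begin{equation}\label{para}
 \Gamma=\Gamma_{\rm pa}(q)=\left[\begin{matrix}\Z&\Z^2&q^{-1}\Z\\ q\Z^2&{\rm Mat}_2(\Z)&\Z^2\\ q\Z&q\Z^2&\Z\end{matrix}\right]\cap\Sp(\Q).
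\end{equation}
We embed $\SL_2$ as the middle block, and we put
\[
 \nu(u,z)=\begin{pmatrix}1&u^*&z\\0&1&u\\0&0&1\end{pmatrix},\quad
 \mathbf{a}(t)=\begin{pmatrix}t&0&0\\0&1&0\\0&0&t^{-1}\end{pmatrix},\quad
 w_C=\begin{pmatrix}0&0&-C^{-1}\\0&1&0\\C&0&0\end{pmatrix}.
\]
Any $h\in\SL_2$ commutes with $\mathbf{a}(t)$ and $w_C$. Moreover $h\nu(u,z)h^{-1}=\nu(hu,z)$ and $\mathbf{a}(t)\nu(u,z)\mathbf{a}(t)^{-1}=\nu(tu,t^2z)$.

The standard maximal unipotent subgroup $U$ consists of the elements $\nu(u,z)\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, and its center is $U_0=\{\nu(0,z)\}$. Let $\Gamma_U=\Gamma\cap U$ and $\Gamma_\infty=\SL_2(\Z)\cap U$. The stabilizer of $e_1$ in $\Gamma$ is
\[
 \Gamma_J=\{\nu(v,z)h\colon v\in\Z^2,\ z\in q^{-1}\Z,\ h\in\SL_2(\Z)\}.
\]
It acts on $\Q^2$ by $u\mapsto v+hu$. This action is transitive on the points of any given order modulo $\Z^2$. Besides the usual subgroups $\Gamma_1(m)\subseteq\Gamma_0(m)$ of $\SL_2(\Z)$ we need
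\begin{equation}\label{gammaprime}
 \Gamma'(m)=\left\{h=\begin{pmatrix}\alpha&\beta/m\\ m\kappa&\lambda\end{pmatrix}\colon\begin{pmatrix}\alpha&\beta\\ \kappa&\lambda\end{pmatrix}\in\SL_2(\Z)\right\}\supseteq\Gamma_0(m).
\end{equation}
We write $\beta=\beta(h)$.

\subsection{Measures and characters}

Let $G=\Sp(\R)$ and $K_\infty=G\cap{\rm O}_4(\R)$. Every $g\in G$ lies in a coset $\nu(u,z)h\mathbf{a}(t)K_\infty$ with $t=t(g)>0$. We put $\tau=h\cdot i=x+iy$ and $y(g)=y$. Note that
\begin{equation}\label{ty}
 t(g)^{-1}=\|g^{-1}e_1\|,\qquad y(g)^{-\frac12}={\rm dist}(g^{-1}e_2,\R g^{-1}e_1).
\end{equation}
We give $K_\infty$ volume one and use the measure $t^{-5}y^{-2}\,du\,dz\,dx\,dy\,dt$ on $G/K_\infty$. It has the same form in the coordinates $h\nu(u,z)\mathbf{a}(t)$. The torus coordinates of \cite{As} are $y_1=t/\sqrt y$ and $y_2=y$. For $n\in\mathbb{N}$ we define a character of $\Gamma_U\backslash U(\R)$ by
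\[
 \psi_n\left(\nu(u,z)\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)\right)=e(\langle u,e_2\rangle+nx).
\]
The quotient $\Gamma_U\backslash U(\R)$ has volume $q^{-1}$.

Let $\psi$ be the standard character of $\Q\backslash\A$. We give $\Z_p$ and $\Sp(\Z_p)$ volume one. Let $K_p\subseteq\Sp(\Q_p)$ be the stabilizer of $\Lambda_p=\Lambda\otimes\Z_p$, and let $K=\prod_pK_p$. Then $\Vol(K)^{-1}\asymp\mathcal{V}_q\asymp q^2$ by \cite[Lemma~3.3.3]{RS}. Adelic quotients $[H]=H(\Q)\backslash H(\A)$ always carry the invariant probability measure.

\section{Kloosterman sums}

\subsection{Definitions and basic properties}

An element of $\Sp(\Q)$ with lower left entry $C\neq0$ can be written uniquely as
\begin{equation}\label{bruhat}
 \gamma=\nu\left(u,\tfrac aC\right)w_C\,h\,\nu\left(u',-\tfrac dC\right)^{-1}
 =\begin{pmatrix}a&u^*h-au'^*&\frac{ad-1}{C}-\langle u,hu'\rangle\\ Cu&h-Cuu'^*&du-hu'\\ C&-Cu'^*&d\end{pmatrix}
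\end{equation}
with $h\in\SL_2(\Q)$. Replacing $\gamma$ by $\gamma_1\gamma\gamma_2^{-1}$ with $\gamma_i\in\Gamma_J$ replaces $(u,u')$ by $(\gamma_1\cdot u,\gamma_2\cdot u')$. The following lemma therefore describes all Kloosterman sets in the big Klingen cell, ramified or not.

\begin{lemma}\label{set}
If $\gamma\in\Gamma$ and $C>0$, then $C=qc$ with $c\in\mathbb{N}$, and $u,u'$ have the same order $m\mid c$ modulo $\Z^2$.

Conversely, let $c=m\delta$, $C=qc$ and $u=u'=e_2/m$. Then \eqref{bruhat} lies in $\Gamma$ for some $a,d$ if and only if $h\in\Gamma'(m)$ and $\beta(h)\equiv q\delta\bmod m$. In this case the admissible pairs $(a,d)$ are integral and fill exactly $\varphi(c)/\varphi(m)$ residue classes modulo $c$.
\end{lemma}

\begin{proof}
Comparing with \eqref{para}, we see that $c=C/q$, $a$, $d$, $cu$, $cu'$ and $B=h-Cuu'^*$ are integral. Let $m,m'$ be the orders of $u,u'$, and suppose that $v_p(m)<v_p(m')$. Then $p$ divides $c$ and $cu$. As $\gamma e_1$ is primitive in $\Lambda$, we get $p\nmid a$. But $au'^*\equiv u^*h=u^*B$ modulo $\Z^2$, so $v_p(m')\leq v_p(m)$, a contradiction. The same argument applies to $\gamma^{-1}$, and hence $m=m'$.

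Now let $u=u'=e_2/m$. Then $Cuu'^*=\frac{q\delta}{m}\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Reading off the entries, $\gamma\in\Gamma$ holds precisely when $h$ has the form \eqref{gammaprime} with $\beta\equiv q\delta\bmod m$, and the integers $a,d$ satisfy
\[
 a\equiv\lambda\bmod m,\qquad d\equiv\alpha\bmod m,\qquad ad\equiv1+q\delta\kappa\bmod c.
\]
Modulo $m$ the third condition follows from the other two, since $\alpha\lambda=1+\beta\kappa$. So there is one local solution at each $p\nmid\delta$. If $p\mid\delta$, then $1+q\delta\kappa$ is a unit. Here $a$ can be any unit congruent to $\lambda$ modulo the $p$-part of $m$, and it determines $d$. This gives the stated count.
\end{proof}

\subsection{Bounds for Kloosterman sums}

The sum over $h$ suggested by Lemma~\ref{set} will be estimated as an operator. Fix $m\in\mathbb{N}$ and $r\in\Z$. For $l\mid m$ and a left $\Gamma_1(m)$-invariant function $\Psi$ on $G$ put
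\begin{equation}\label{Rl}
 R_l\Psi(g)=\frac1m\sum_{j\in(\Z/l\Z)^\times}\ \sum_{h\in\Gamma_1(m)\backslash\Gamma'(m)}e\left(\frac{j(\beta(h)-r)}{l}\right)\Psi(hg).
\end{equation}
Then $\sum_{l\mid m}R_l\Psi(g)$ is the sum of $\Psi(hg)$ over the cosets with $\beta(h)\equiv r\bmod m$. Let $\mathbf{p}_l\Psi(g)$ be the average of $\Psi(hg)$ over $h\in\Gamma_1(m)\backslash(\Gamma_0(m)\cap\Gamma_1(l))$.

\begin{lemma}\label{radon}
Let $\mathcal{D}\subseteq G$ be measurable and left $\Gamma'(m)$-invariant. In $L^2(\Gamma_1(m)\backslash\mathcal{D})$ we have
\[
 |\langle R_l\Psi_1,\Psi_2\rangle|\leq m\left(\frac{(l,r)}{l}\right)^{\frac12}\|\mathbf{p}_l\Psi_1\|\,\|\mathbf{p}_l\Psi_2\|.
\]
\end{lemma}

\begin{proof}
By Cauchy--Schwarz it suffices to prove the corresponding inequality on each fiber over $\Gamma'(m)\backslash\mathcal{D}$. The map $h\mapsto(\alpha,\beta)$ identifies $\Gamma_1(m)\backslash\Gamma'(m)$ with the set of primitive vectors $v\in(\Z/m\Z)^2$. Let $h_v$ be a representative, and put $b_i(v)=\Psi_i(h_vg)$. If $hh_v$ corresponds to $w$, then $\beta(h)\equiv\det(v,w)\bmod m$. Thus
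\[
 R_lb(v)=\frac1m\sum_{j\in(\Z/l\Z)^\times}e\left(-\frac{jr}{l}\right)\sum_we\left(\frac{j\det(v,w)}{l}\right)b(w).
\]
The operator $\mathbf{p}_l$ averages over scalings by units $\equiv1\bmod l$, so $R_l=\mathbf{p}_lR_l\mathbf{p}_l$.

Suppose that $b$ transforms under scalings by a character $\chi$ modulo $l$. Then $R_lb$ transforms by $\overline\chi$, and $R_lb=m^{-1}\mathfrak{g}(r)\mathcal{F}b$, where
\[
 \mathfrak{g}(r)=\sum_{j\in(\Z/l\Z)^\times}\overline{\chi(j)}e\left(-\frac{jr}l\right),\qquad \mathcal{F}b(v)=\sum_we\left(\frac{\det(v,w)}l\right)b(w).
\]
On all functions on $(\Z/m\Z)^2$ the operator $\mathcal{F}$ has norm $l\cdot(m/l)^2$. Furthermore $\sum_{r\bmod l}|\mathfrak{g}(r)|^2=l\varphi(l)$, and $|\mathfrak{g}(r)|$ depends only on $(l,r)$. Hence $|\mathfrak{g}(r)|^2\leq l\varphi(l)/\varphi(l/(l,r))\leq l\cdot(l,r)$. Different characters give orthogonal subspaces, and the lemma follows.
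\end{proof}

We also need classical Kloosterman sums with a congruence condition. For $l\mid k$ let
\[
 {\rm Kl}_l(n;k)=\sum_{\substack{d\in(\Z/k\Z)^\times\\ d\equiv1\bmod l}}e\left(\frac{n(d+\overline d)}{k}\right).
\]

\begin{lemma}\label{weil}
Let $l\mid m$, and write $m=m_1m_2$ with $m_1\mid l^\infty$ and $(m_2,l)=1$. For $L\geq1$ we have
\[
 \sum_{\substack{0<|k|\leq L\\ m\mid k}}\frac{|{\rm Kl}_l(n;k)|}{|k|}\ll(nL)^\epsilon\,\frac{(Lm_1)^{\frac12}(n,m_2)^{\frac12}}{lm}.
\]
\end{lemma}

\begin{proof}
Factor $|k|=k_1k_2$ in the same way. The trivial bound modulo $k_1$ and Weil's bound modulo $k_2$ give ${\rm Kl}_l(n;k)\ll l^{-1}k_1k_2^{1/2+\epsilon}(n,k_2)^{1/2}$. The sum over the multiples $k_2\leq L/k_1$ of $m_2$ is therefore $\ll(nL)^\epsilon(L/k_1)^{1/2}(n,m_2)^{1/2}(lm_2)^{-1}$. It remains to sum over $m_1\mid k_1\mid l^\infty$.
\end{proof}

\section{Automorphic preliminaries}

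\subsection{The parametrization of the discrete spectrum}\label{arthur}

By \cite{Ar,GeT} the discrete spectrum of ${\rm PGSp}_4$ splits into the types \textbf{(G)}, \textbf{(Y)}, \textbf{(P)}, \textbf{(Q)}, \textbf{(B)} and \textbf{(F)}. We use the following facts about their contribution to $N_q(0;M)$. They hold for all $q$.

\begin{enumerate}
\item Types \textbf{(B)} and \textbf{(Q)} do not contribute, and type \textbf{(F)} gives the constant function. Type \textbf{(P)} gives $O(q^{1+\epsilon})$ forms, all with $\sigma_\varpi=\frac12$. See \cite[Lemma~4.7 and Theorem~5.8]{As}, which rest on \cite{Sc2}.
\item Every contributing representation $\pi$ of type \textbf{(G)} or \textbf{(Y)} is cuspidal and globally generic, and it is determined by its transfer $\Pi$ to $\GL_4$. See \cite[Lemma~4.3]{As} and \cite{Sc1}. For type \textbf{(G)} the transfer is cuspidal. For type \textbf{(Y)} it is the isobaric sum of two cuspidal representations of ${\rm PGL}_2$.
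\item Let $q_\pi$ be the conductor of $\Pi$. Such a $\pi$ contributes only if $q_\pi\mid q$. It then contributes $\prod_p\lfloor\frac14(v_p(q/q_\pi)+2)^2\rfloor\ll q^\epsilon$ forms. See \cite[Section~7.5]{RS} and \cite{Sc1}.
\end{enumerate}

Let $\mathcal{A}(q)$ be the set of generic $\pi$ of type \textbf{(G)} such that $q_\pi=q$ and $\pi_\infty$ has a $K_\infty$-fixed vector with $\|\mu\|\leq M$. Let $\phi\in\pi$ be the newform, $\varpi$ its restriction to $\Gamma\backslash G$, and $\sigma_\pi=\sigma_\varpi$. Put $S=\{\infty\}\cup\{p\mid q\}$.

Let $V$ be the split quadratic space of dimension six, so that ${\rm PGSO}(V)\cong{\rm PGL}_4$. By \cite[Theorem~12.1]{GT} and its proof, $\Pi$ is the theta lift of $\pi$ to this group, and it is the functorial lift at every place. Moreover
\begin{equation}\label{factor}
 L^S(s,\Pi\times\Pi)=L^S(s,\Pi,\wedge^2)L^S(s,\Pi,{\rm Sym}^2),\qquad L^S(s,\Pi,\wedge^2)=\zeta^S(s)L^S(s,\pi,{\rm std}),
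\end{equation}
and both left hand sides have a simple pole at $s=1$. By \cite[Theorem~1]{BB} the Langlands exponents of every local component $\Pi_v$ are at most $\frac9{22}$ in absolute value. Since $\Pi_\infty$ has parameters $\pm\mu_1,\pm\mu_2$, we have $\sigma_\pi\leq\frac9{22}$.

\subsection{Whittaker functions}

The class one Whittaker function is $W_\mu=y_1^2y_2^{3/2}W^*_\mu$, where
\begin{equation}\label{niwa}
 W_\mu^*(y_1,y_2)=\int_0^\infty\!\!\int_0^\infty e^{-\pi(r^2+y_1^2/r^2)}k_{\mu_1}(r,a)\,k_{\mu_2}(r,y_2/a)\frac{da}a\frac{dr}r,\qquad k_\rho(r,a)=K_\rho(2\pi ra)e^{-\pi a^2}.
\end{equation}
Up to a change of variables this is Niwa's formula \cite{Ni}, see also \cite[Theorem~3.2]{Is}. Let $\pi\in\mathcal{A}(q)$, and let $\lambda_\pi(n)$ be the Dirichlet coefficients of $L(s,\Pi)$. By the Casselman--Shalika formula there is a constant $A_\varpi$ such that for $(n,q)=1$ and positive diagonal $g$
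\begin{equation}\label{fourier}
 q\int_{\Gamma_U\backslash U(\R)}\varpi(vg)\overline{\psi_n(v)}\,dv=A_\varpi\lambda_\pi(n)\,y_1^2y_2^{\frac32}W_\mu^*(y_1,ny_2).
\end{equation}
The next lemma is a version of \cite[Lemma~5.2]{Man} with fixed smooth test functions.

\begin{lemma}\label{arch}
There are $X_0\geq1$ and a finite set $\mathcal{E}$ of real functions in $C_c^\infty(\R_+^2)$, both depending only on $M$, such that
\[
 \sum_{E\in\mathcal{E}}\left|\int_{\R_+^2}W_\mu^*(y_1,y_2/X)E(y_1,y_2)\frac{dy_1\,dy_2}{y_1^3y_2^{5/2}}\right|^2\gg X^{2\sigma}
\]
whenever $X\geq X_0$, $\|\mu\|\leq M$ and $\sigma=\max_j|\Re\mu_j|\leq\frac12$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $\Re\mu_1=\sigma$. By compactness it suffices to work in a neighborhood of one such $\mu$. Put
\[
 m_\rho(s,r)=\int_0^\infty\left[((a\partial_a)^2-\rho^2)k_\rho(r,a)\right]a^s\frac{da}a.
\]
By Bessel's equation the bracket is $O(a^{3/2-\epsilon})$ as $a\to0$. So $m_\rho(s,r)$ is holomorphic and bounded by $(r+r^{-1})^{O(1)}$ for $|\Re s|\leq1$. Rescaling $a$ shows that
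\[
 \lim_{r\to\infty}r^sm_\rho(s,r)=\pi^{-s}\Gamma\left(1+\tfrac{s+\rho}2\right)\Gamma\left(1+\tfrac{s-\rho}2\right)\neq0.
\]
The inner integral in \eqref{niwa} is a Mellin convolution. Hence
\begin{equation}\label{mellin}
 W^*_\mu(y_1,y_2)=\int_{(1)}\frac{\mathcal{G}_\mu(s,y_1)\,y_2^{-s}}{(s^2-\mu_1^2)(s^2-\mu_2^2)}\frac{ds}{2\pi i},
\end{equation}
where $\mathcal{G}_\mu(s,y_1)=\int_0^\infty e^{-\pi(r^2+y_1^2/r^2)}m_{\mu_1}(s,r)m_{\mu_2}(s,r)\frac{dr}r$. The Laplace transform is injective, so $\mathcal{G}_\mu(\mu_1,\cdot)$ is not identically zero. Choose a real $E_0\in C_c^\infty(\R_+^2)$ such that
\[
 \mathcal{G}_\mu(s)=\int\mathcal{G}_\mu(s,y_1)y_2^{-s}E_0(y_1,y_2)\frac{dy_1\,dy_2}{y_1y_2}
\]
does not vanish at $s=\mu_1$. This persists in a neighborhood of $\mu$.

Now take $E=y_1^2y_2^{3/2}(y_2\partial_{y_2})^jE_0$ for $0\leq j\leq3$. The derivative produces a factor $s^j$ in the Mellin integral. Combining the four integrals according to the coefficients of $(s+\mu_1)(s^2-\mu_2^2)$, which are bounded, gives
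\[
 \int_{(1)}\frac{\mathcal{G}_\mu(s)X^s}{s-\mu_1}\frac{ds}{2\pi i}=\mathcal{G}_\mu(\mu_1)X^{\mu_1}+O(X^{-1}).\qedhere
\]
\end{proof}

\subsection{The first Fourier coefficient}

We begin with a consequence of a theorem of Li, which is also used in \cite[Lemma~5.5]{As}.

\begin{lemma}\label{Lvalue}
For $\pi\in\mathcal{A}(q)$ we have $L^S(1,\Pi,{\rm Sym}^2)\ll q^\epsilon$.
\end{lemma}

\begin{proof}
Write $L(s)=L^S(s,\Pi,{\rm Sym}^2)$. By \cite{BG,Ta} this function has no poles outside $\{0,1\}$ once finitely many further Euler factors are removed. Those factors are holomorphic for $\Re s>\frac9{11}$, and by \eqref{factor} there is no pole at $s=1$. So $L(s)$ is holomorphic in the disc $|s-3|\leq2.1$.

By \cite{Ki,He} the lift $\wedge^2\Pi$ is an isobaric sum of unitary cuspidal representations of conductor $q^{O(1)}$. In the disc, $L(s)$ is the quotient of $(s-1)L^S(s,\Pi\times\Pi)$ and $(s-1)L^S(s,\wedge^2\Pi)$. Both are $\ll q^{O(1)}$ by convexity, and the second is $\gg1$ at $s=3$. By Jensen's formula the boundary mean of $\log^+|L|$ is $O(\log2q)$. Hence $L(s)\ll q^{O(1)}$ for $|s-3|\leq2.05$.

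Any matrix $B$ satisfies $|{\rm tr}\,{\rm Sym}^2B|\leq1+|{\rm tr}\,B|^2+|{\rm tr}\wedge^2B|^2$. By \cite[Theorem~2]{Li}, a unitary cuspidal representation $\rho$ of bounded degree and analytic conductor $C(\rho)$ satisfies $L^S(1+\epsilon,\rho\times\tilde\rho)\ll C(\rho)^\epsilon$. Comparing logarithms of Euler products gives $L(s)\ll q^{O(\epsilon)}$ for $|s-3|\leq2-\epsilon$. The three circles theorem finishes the proof.
\end{proof}

\begin{theorem}\label{first}
Let $q$ be arbitrary and $\pi\in\mathcal{A}(q)$. Then $|A_\varpi|^2\gg q^{-1-\epsilon}\|\varpi\|^2_{L^2(\Gamma\backslash G)}$.
\end{theorem}

\begin{proof}
We realize the Weil representation $\omega$ of $\Sp\times{\rm O}(V)$ on Schwartz functions of $(x_1,x_2,x_3)\in(\A^4)^3$, with $\Sp$ acting linearly. The Levi factor $\GL_3$ of the Siegel parabolic of ${\rm SO}(V)$ acts by linear substitutions in the $x_i$. Its unipotent radical acts by multiplication with $\psi(\sum_{i<j}b_{ij}\langle x_i,x_j\rangle)$. The opposite radical acts in the same way on the Fourier transform. Let
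\[
 \Phi=e^{-\pi\sum_i\|x_i\|^2}\otimes\bigotimes_p\mathbf{1}_{\Lambda_p^3},
\]
and let $\theta=\theta(\Phi)\in\Pi$ be the corresponding lift of $\phi$.

The symplectic form takes values in $\Z$ on $\Lambda$, and in $q^{-1}\Z$ on the dual lattice. So $\theta$ is fixed by the integral points of the Siegel parabolic, and by the points of the opposite radical that are divisible by $q$. This includes unit similitudes, since $\phi$ is fixed by the stabilizer of $\Lambda_p$ in ${\rm GSp}_4(\Q_p)$. In ${\rm PGL}_4$ these elements generate the Hecke congruence subgroup of level $q$. The Gaussian is fixed by ${\rm SO}(3)\times{\rm SO}(3)$. Hence $\theta$ is a multiple of the spherical newform of $\Pi$, see \cite{JPSS}.

The norm $\|\theta\|$ is the same on $[{\rm PGL}_4]$ and $[{\rm SO}(V)]$ by strong approximation. It is also the same on $[{\rm O}(V)]$. Indeed, the sign character of ${\rm O}(V)(\Q_p)$ is not a quotient of $\omega_p\otimes\overline\omega_p$, because $4<\dim V$ (see \cite[Appendix]{Ra}). So the ${\rm SO}(V)$-invariant Hermitian form $\Phi'\mapsto\|\theta(\Phi')\|^2_{[{\rm SO}(V)]}$ is invariant under each ${\rm O}(V)(\Q_p)$. We now bound $\|\theta\|$ from both sides.

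\emph{Step 1: the upper bound.} Let $\mathcal{W}_\theta$ and $\mathcal{W}_\phi$ be the global Whittaker functions. Integration over the unipotent radical of the Siegel parabolic selects the rational triples with $\langle x_2,x_3\rangle=1$ and $x_1\perp x_2,x_3$. Those with $x_1=0$ are killed by the integral over $x_2\mapsto x_2+vx_1$. The others form the $\Sp(\Q)$-orbit of $(e_1,e_2,f_2)$, whose stabilizer is $U_0$. On this triple the unipotent subgroup of $\GL_3$ acts like $U/U_0$. This gives the familiar identity
\begin{equation}\label{pullback}
 \mathcal{W}_\theta(h)=\int_{U_0(\A)\backslash\Sp(\A)}\omega(g,h)\Phi(e_1,e_2,f_2)\,\mathcal{W}_\phi(g)\,dg.
\end{equation}
We take $h$ positive diagonal in $\GL_3(\R)$.

Let $H\cong\SL_2$ be the symplectic group of the span of $e_1,f_1$. A unimodular plane in a symplectic $\Z_p$-lattice is an orthogonal direct summand. It follows that $K_p$ is transitive on the unimodular planes in $\Lambda_p$, and that
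\begin{equation}\label{split}
 \{g\in\Sp(\Q_p)\colon e_2,f_2\in g\Lambda_p\}=H(\Q_p)K_p=U_0(\Q_p)\,\mathbf{a}(\Q_p^\times)K_p.
\end{equation}
The condition $e_1\in\mathbf{a}(t)\Lambda_p$ says that $|t|_p\geq1$. If $|t|_p>1$, then $\mathcal{W}_\phi$ vanishes, because it is right invariant under $\nu(\Z_p^2,0)$. So only $U_0(\Q_p)K_p$ contributes to \eqref{pullback}, and
\[
 \mathcal{W}_\theta(h)=\frac{\Vol(K)}{q}A_\varpi\int_{U_0(\R)\backslash G}\omega(g,h)\Phi_\infty(e_1,e_2,f_2)W_\mu(g)\,dg.
\]
For fixed $h$ the Gaussian is $\ll\exp(-c_h(\frac{1+|u|^2}{t^2}+\frac{1+x^2}y+y))$ with $c_h>0$. By \eqref{mellin} we have $W_\mu^*\ll_By_1^{-B}y_2^{-1}$ for all large $B$. Thus the integral is $O_h(1)$.

Let $A_\theta$ be the first Fourier coefficient of $\theta$ with respect to the completed class one Whittaker function of $\GL_4(\R)$. That function is continuous in $\mu$ and never vanishes identically. Using finitely many $h$ we obtain $A_\theta\ll q^{-1}\Vol(K)|A_\varpi|$.

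The Rankin--Selberg method \cite{JS} gives $\|\theta\|^2$ as $|A_\theta|^2\,{\rm Res}_{s=1}L^S(s,\Pi\times\Pi)$ times local factors at $v\in S$. At infinity the factor is a constant multiple of $L(1,\Pi_\infty\times\tilde\Pi_\infty)$ by \cite{St}. At $p\mid q$ it is $\asymp\prod_{i,j}(1-a_i\overline{a_j}/p)^{-1}$ by \cite{Mi}, where $L(s,\Pi_p)=\prod_i(1-a_ip^{-s})^{-1}$. Each factor is $O(1)$ thanks to the bound $\frac9{22}$. By \eqref{factor} and Lemma~\ref{Lvalue} we conclude that
\begin{equation}\label{upper}
 \|\theta\|^2\ll q^{-2+\epsilon}\Vol(K)^2|A_\varpi|^2\,|L^S(1,\pi,{\rm std})|.
\end{equation}

\emph{Step 2: the lower bound.} Let $\Phi^\circ$ be the restriction of $\Phi$ to the set where $\langle x_2,x_3\rangle\in\Z_p^\times$ for all $p\mid q$. Then $\Phi_p^\circ$ is $\Phi_p$ minus its average over the compact group $\{b_{23}\in p^{-1}\Z_p\}$. So $\theta(\Phi^\circ)$ is an orthogonal projection of $\theta$.

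As $\Pi$ is cuspidal, the lifts of $\pi$ to the smaller split orthogonal groups vanish. The Rallis inner product formula \cite[Theorem~1.3]{GQT} therefore applies. It requires no temperedness and gives\footnote{The formula is stated for irreducible representations of $\Sp(\A)$. The restriction of $\phi$ lies in a finite sum of these. The formula extends to such a sum by polarization, because inequivalent summands have orthogonal lifts by Howe duality. Averaging over unit similitudes, which fix $\phi$ and $\Phi^\circ$, replaces the Petersson product on $[\Sp]$ by the one on $[{\rm PGSp}_4]$.}
\begin{equation}\label{rallis}
 \|\theta\|^2\geq\|\theta(\Phi^\circ)\|^2=\frac{c_0\,L^S(1,\pi,{\rm std})}{\zeta^S(2)\zeta^S(3)\zeta^S(4)}\|\phi\|^2\prod_{v\in S}\mathcal{Z}_v,\qquad
 \mathcal{Z}_v=\int_{\Sp(\Q_v)}\langle\omega(g)\Phi_v^\circ,\Phi_v^\circ\rangle\,\xi_v(g)\,dg.
\end{equation}
Here $c_0>0$ is absolute, and $\xi_v$ is the matrix coefficient of the unit newvector $\phi_v\in\pi_v$.

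The local integrals converge absolutely. To see this, let $\frac9{22}\geq s_1\geq s_2\geq0$ be the exponents of $\Pi_v$. At a diagonal element with entries $|t_1|\geq|t_2|\geq1$ and their inverses, the matrix coefficients of $\pi_v$ are $\ll_\pi|t_1|^{-2+s_1+s_2+\epsilon}|t_2|^{-1+s_1-s_2}$. Those of $\omega$ are $O(|t_1t_2|^{-3})$, and the Haar measure has density $O(|t_1|^4|t_2|^2)$. The same bound shows that $\xi_p$ is square integrable on $H(\Q_p)$.

At infinity write $g\cdot i=\mathsf{X}+i\mathsf{Y}\in\mathbb{H}_2$. Then
\[
 \langle\omega(g)\Phi_\infty,\Phi_\infty\rangle=\det(1+gg^\top)^{-\frac32}=\det(\mathsf{Y})^{\frac32}\,|\det(\mathsf{X}+i(1+\mathsf{Y}))|^{-3}.
\]
This is bi-$K_\infty$-invariant, so we may replace $\xi_\infty$ by $t^{2+\mu_1+\mu_2}y^{(1+\mu_1-\mu_2)/2}$. The $\mathsf{X}$-integral of the last determinant factor is a positive multiple of $\det(1+\mathsf{Y})^{-3/2}$, and $\det(1+\mathsf{Y})=(1+t^2)(1+y)+u_2^2y$. Integrating over $u_2$ as well leaves
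\[
 \mathcal{Z}_\infty=c_1\int_0^\infty\frac{t^{1+\mu_1+\mu_2}}{1+t^2}\frac{dt}t\int_0^\infty\frac{y^{\frac12(1+\mu_1-\mu_2)}}{1+y}\frac{dy}y
 =\frac{c_2}{\cos\frac{\pi(\mu_1+\mu_2)}2\cos\frac{\pi(\mu_1-\mu_2)}2}
\]
with absolute constants $c_1,c_2>0$. In particular $|\mathcal{Z}_\infty|\gg1$.

Now let $p\mid q$. The pairs $(x_2,x_3)\in\Lambda_p^2$ with $\langle x_2,x_3\rangle\in\Z_p^\times$ have measure $(1-p^{-1})(1-p^{-2})\Vol(\Lambda_p)^2$. We use $K_p$ to move the plane they span to $\Z_p^2$, and we apply \eqref{split}. The cosets $H(\Q_p)/(H(\Q_p)\cap K_p)$ are the vertices of the Bruhat--Tits tree at even distance $2k$ from the base point. The $x_1$-integral equals $\Vol(\Lambda_p\cap h\Lambda_p)=p^{-k}\Vol(\Lambda_p)$. Therefore
\[
 \mathcal{Z}_p=(1-p^{-1})(1-p^{-2})\Vol(\Lambda_p)^3\Vol(K_p)\sum_{k\geq0}p^{-k}\langle T_k\phi_p,\phi_p\rangle,
\]
where $T_k$ is the Hecke operator of $H$ that sums over the sphere of radius $2k$.

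Since $\xi_p$ is square integrable on $H(\Q_p)$, the spectral measure of $\phi_p$ for these operators is a probability measure on the tempered spectrum. At the point where the adjacency operator of the tree has eigenvalue $2\sqrt p\cos\vartheta$, the Hecke recursion gives for $0<r<1$
\[
 \sum_{k\geq0}\left(\frac rp\right)^kT_k=\frac{(1-r/p)(1+r)}{(1+r)^2-4r\cos^2\vartheta}\geq\frac{1-r/p}{1+r}\geq\frac14.
\]
We integrate against the spectral measure and let $r\to1$. This shows $\mathcal{Z}_p\gg\Vol(\Lambda_p)^3\Vol(K_p)$ with an absolute constant. Since $\prod_p\Vol(\Lambda_p)=q^{-1}$ and $\|\phi\|^2\asymp\Vol(K)\|\varpi\|^2$, we get from \eqref{rallis}
\[
 \|\theta\|^2\gg q^{-3-\epsilon}\Vol(K)^2\|\varpi\|^2\,|L^S(1,\pi,{\rm std})|.
\]
The $L$-value is finite and non-zero by \eqref{factor}. Comparing with \eqref{upper} proves the theorem.
\end{proof}

\section{The density theorem}

\subsection{The geometric side}

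Fix a real $E\in C_c^\infty(\R_+^2)$, and let $1\leq n\leq Z\leq\eta_0q^2$, where $\eta_0>0$ is small in terms of $E$. Put $E_t(y)=E(t/\sqrt y,Zy)$. For $g\in\nu(u,z)h\mathbf{a}(t)K_\infty$ define $f(g)=e(\langle u,e_2\rangle+nx)E_t(y)$. This function transforms by $\psi_n$ under $U(\R)$, and it is supported on $t^2\asymp y\asymp Z^{-1}$. We form its Poincar\'e series in two steps:
\begin{equation}\label{F}
 F(g)=\sum_{\gamma\in\Gamma_U\backslash\Gamma_J}f(\gamma g)=\sum_{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)}e\left(\langle u,\gamma^{-1}e_2\rangle+n\Re\gamma\tau\right)E_t(\Im\gamma\tau),
\end{equation}
and $P_q(g)=\sum_{\gamma\in\Gamma_J\backslash\Gamma}F(\gamma g)$. Note that $F$ is left $U_0(\R)$-invariant and does not depend on $q$. Since $f$ has compact support modulo $\Gamma_U$, we can unfold:
\begin{equation}\label{norm}
 \|P_q\|^2=\sum_{\gamma\in\Gamma_J\backslash\Gamma/\Gamma_J}\ \int_{(\Gamma_J\cap\gamma^{-1}\Gamma_J\gamma)\backslash G}F(\gamma g)\overline{F(g)}\,dg.
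\end{equation}
We sort the terms by the lower left entry $C$ of $\gamma$.

\begin{lemma}\label{smallcells}
The terms with $C=0$ contribute $O(Z^3/q)$ to \eqref{norm}.
\end{lemma}

\begin{proof}
The summands in \eqref{F} have distinct frequencies in $u$. So $\gamma=\pm1$ contribute $2\int_{\Gamma_U\backslash G}|f|^2\ll Z^3/q$. We claim that all other terms with $C=0$ vanish.

For such a term, $\gamma e_1$ and $\gamma^{-1}e_1$ are orthogonal to $e_1$ but not proportional to it. Multiplying by $\SL_2(\Z)$ on both sides, we may assume that both vectors lie in the span of $e_1,e_2$. Then $\gamma$ stabilizes this plane, and $\gamma^{-1}e_1=de_1+qbe_2$ with $b\neq0$ and $(d,qb)=1$. Let $U_1$ be the unipotent radical of the Siegel parabolic. It is normalized by $\gamma$, and $\Gamma_J\cap\gamma^{-1}\Gamma_J\gamma=\Gamma\cap U_1$.

We apply Parseval's identity on $(\Gamma\cap U_1)\backslash U_1(\R)$. The characters of this group are indexed by certain integral quadratic forms on the plane. As $F$ is $U_0(\R)$-invariant, only forms vanishing at $e_1$ occur in $F$, and only forms vanishing at $\gamma^{-1}e_1$ occur in $F(\gamma\,\cdot)$. A form that occurs in both is thus $X_1e_1+X_2e_2\mapsto kX_1X_2+jX_2^2$ with $kd+jqb=0$. Hence $q\mid k$. Only the terms of \eqref{F} whose matrix has lower left entry $-k$ contribute to this Fourier coefficient of $F$.

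If $k=0$, then $j=0$, and the coefficient vanishes because $n\neq0$. If $k\neq0$, the coefficient is supported where $Z^{-1}\ll(k^2y(g))^{-1}$. On the support of the integrand, \eqref{ty} then gives
\[
 Z^{\frac12}\asymp t(\gamma g)^{-1}=\|g^{-1}\gamma^{-1}e_1\|\geq q\,y(g)^{-\frac12}\gg q^2Z^{-\frac12}.
\]
This is impossible if $\eta_0$ is small enough.
\end{proof}

The terms with $C<0$ contribute the same as those with $C>0$, since $F(-g)=F(g)$. In the notation of Lemma~\ref{set}, let $I_{m,\delta}$ be the contribution of all $\gamma$ for which $u$ has order $m$ and $C=qc$ with $c=m\delta$. Put
\[
 F_m(g)=F(\nu(e_2/m,0)g),\qquad Y=\frac Zq,\qquad T=\frac ZC=\frac Yc.
\]
The function $F_m$ is left $\Gamma_1(m)$-invariant.

\begin{lemma}\label{bigcell}
Take $r=q\delta$ in \eqref{Rl}. Then $I_{m,\delta}=\sum_{l\mid m}I_{m,\delta}^{(l)}$, where
\begin{equation}\label{Il}
 I^{(l)}_{m,\delta}=\frac{\varphi(c)}{\varphi(m)}\int_{\Gamma_1(m)\backslash G}R_lF_m(w_Cg)\,\overline{F_m(g)}\,dg.
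\end{equation}
This vanishes unless $c\ll Y$, and
\begin{equation}\label{termbound}
 I^{(l)}_{m,\delta}\ll q^\epsilon ZY^3\,\frac{l^{\frac12}(l,q\delta)^{\frac12}}{m\delta^2}+q^\epsilon(ZY)^{\frac32}\left(\frac{(m,\delta)(m,qn)}{\delta\,\rad(m)}\right)^{\frac12}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: unfolding.} The quantity $I_{m,\delta}$ is the integral of $F(\gamma g)\overline{F(g)}$ over all relevant pairs $(\gamma,g)$, modulo the free action $(\gamma,g)\mapsto(\gamma_1\gamma\gamma_2^{-1},\gamma_2g)$ of $\Gamma_J^2$. We may require $u=u'=e_2/m$ if we replace $\Gamma_J$ by the stabilizer of this point. The stabilizer is an extension of $\Gamma_1(m)$ by $\Gamma\cap U_0$.

After the substitution $g\mapsto\nu(u',-d/C)g$ the integrand becomes $F_m(hw_Cg)\overline{F_m(g)}$. In the new variables $(\Gamma\cap U_0)^2$ translates $(a,d)$ by $c\Z^2$, and $\Gamma_1(m)^2$ acts on $(h,g)$ by the formula above. Lemma~\ref{set} now gives \eqref{Il}.

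\emph{Step 2: Cauchy--Schwarz.} Choose a compact interval $J\subseteq\R_+$, depending only on $E$, such that $F$ is supported on $t\sqrt Z\in J$. The integrand in \eqref{Il} is supported on
\[
 \mathcal{D}_C=\{g\in G\colon t(g)\sqrt Z\in J,\ t(w_Cg)\sqrt Z\in J\}.
\]
This set is left invariant under $\SL_2(\R)$ and under $w_C$. As $w_C$ commutes with $\SL_2(\R)$, it acts isometrically on $L^2(\Gamma_1(m)\backslash\mathcal{D}_C)$ and commutes with $R_l$ and $\mathbf{p}_l$. By Lemma~\ref{radon} and $\varphi(c)/\varphi(m)\leq\delta$ we obtain
\begin{equation}\label{cs}
 |I^{(l)}_{m,\delta}|\leq c\left(\frac{(l,q\delta)}l\right)^{\frac12}\mathcal{M},\qquad\mathcal{M}=\int_{\Gamma_1(m)\backslash\mathcal{D}_C}|\mathbf{p}_lF_m(g)|^2dg.
\end{equation}

From now on we use the coordinates $g\in h\nu(u,z)\mathbf{a}(t)K_\infty$. By \eqref{ty} we have $t(w_Cg)^{-2}=C^2\|g^{-1}f_1\|^2=C^2(t^2+|u|^2+z^2/t^2)$. So $\mathcal{D}_C$ is empty unless $T\gg1$, and on $\mathcal{D}_C$ we have
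\begin{equation}\label{box}
 t\asymp Z^{-\frac12},\qquad|u|\ll TZ^{-\frac12},\qquad|z|\ll C^{-1}.
\end{equation}

\emph{Step 3: the mean square.} We enlarge $\mathcal{D}_C$ to the box \eqref{box}. The condition on $u$ is majorized by $\Omega(u\sqrt Z/T)$, where $\Omega\geq0$ is a fixed radial Schwartz function with compactly supported Fourier transform $\widehat\Omega$. For $g_0=\nu(u,z)\mathbf{a}(t)$ we have
\[
 \int_{\Gamma_1(m)\backslash\SL_2(\R)}|\mathbf{p}_lF_m(hg_0)|^2dh\leq\int_{\SL_2(\Z)\backslash\SL_2(\R)}\sum_{v\in(\Z/m\Z)^2}\Big|\frac{\varphi(l)}{\varphi(m)}\sum_{\substack{j\in(\Z/m\Z)^\times\\ j\equiv1\bmod l}}F\left(\nu\left(\tfrac{jv}m,0\right)hg_0\right)\Big|^2dh,
\]
since equality holds if $v$ is restricted to primitive vectors.

Insert \eqref{F}, open the square, and unfold one of the two sums over $\Gamma_\infty\backslash\SL_2(\Z)$. Let $(k,d)$ be the bottom row of the matrix $\gamma$ in the other sum, so that $\gamma^{-1}e_2=(d,-k)^\top$. The sums over $v$ and the two variables $j$ give $m^2\varphi(l)/\varphi(m)$ if $m\mid k$ and $d\equiv1\bmod l$, and zero otherwise. The $u$-integral is
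\[
 \int_{\R^2}\Omega\left(\frac{u\sqrt Z}T\right)e\left(\langle hu,\gamma^{-1}e_2-e_2\rangle\right)du=\frac{T^2}Z\,\widehat\Omega\left(\frac{T|k\tau+d-1|}{\sqrt{Zy}}\right).
\]
The variables $z$ and $t$ range over a set of measure $O(Z^2/C)$. Hence $\mathcal{M}\ll q^\epsilon ml\,T^3\sup_t|\mathcal{J}_t|$ with
\[
 \mathcal{J}_t=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\SL_2(\Z)\\ m\mid k,\ d\equiv1\bmod l}}\int_0^\infty\!\!\int_0^1e(n\Re\gamma\tau-nx)E_t(\Im\gamma\tau)E_t(y)\,\widehat\Omega\left(\frac{T|k\tau+d-1|}{\sqrt{Zy}}\right)\frac{dx\,dy}{y^2}.
\]

The terms with $k=0$ give $O(Z)$. For $k\neq0$ we split $d$ into classes modulo $k$ and substitute $x\mapsto x-d/k$. This produces ${\rm Kl}_l(n;k)$ times the integral of a bounded function over the region $y\asymp Z^{-1}$, $|k\tau-1|\ll T^{-1}$. The region is empty unless $|k|\ll Z/T$, and its hyperbolic area is $O(Z/(T|k|))$. Lemma~\ref{weil} therefore gives
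\[
 \mathcal{M}\ll q^\epsilon ml\,T^3Z\Big(1+\frac1T\sum_{\substack{0<|k|\ll Z/T\\ m\mid k}}\frac{|{\rm Kl}_l(n;k)|}{|k|}\Big)\ll q^\epsilon\left(ml\,T^3Z+(TZ)^{\frac32}m_1^{\frac12}(n,m_2)^{\frac12}\right).
\]
We insert this in \eqref{cs}. The bound \eqref{termbound} follows from $T=Y/(m\delta)$, $m_1/l\leq m/\rad(m)$ and $(l,q\delta)(n,m_2)\leq(m,\delta)(m,qn)$.
\end{proof}

\begin{lemma}\label{geometric}
For $1\leq n\leq Z\leq\eta_0q^2$ we have
\begin{equation}\label{geo1}
 \|P_q\|^2\ll q^\epsilon\,\frac{Z^3}q\left(1+\frac{Z^{3/2}}{q^{5/2}}\right).
\end{equation}
If $\eta>0$ is fixed, $Q$ is large and $1\leq n\leq Z\ll Q^{2-\eta}$, then
\begin{equation}\label{geo2}
 \sum_{Q\leq q\leq2Q}\|P_q\|^2\ll_\eta Q^\epsilon Z^3.
\end{equation}
\end{lemma}

\begin{proof}
We sum \eqref{termbound} over $l\mid m$ and $m\delta\ll Y$, and we compare with $Z^3/q=Z^2Y$. After the sum over $\delta$, the second term contributes
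\[
 \ll q^\epsilon Z^{\frac32}Y^2\sum_{m\ll Y}\left(\frac{(m,qn)}{m\,\rad(m)}\right)^{\frac12}\ll q^\epsilon Z^{\frac32}Y^2\ll q^\epsilon Z^2Y.
\]
Here we used Cauchy--Schwarz, the bound $\sum_{m\leq L}\rad(m)^{-1}\ll L^\epsilon$ from Rankin's trick, and $Y\ll Z^{1/2}$. The first term contributes
\[
 \ll q^\epsilon ZY^3\sum_{m\ll Y}\frac{(m,q)^{1/2}}{m^{1/2}}\sum_{\delta\geq1}\delta^{-\frac32}\ll q^\epsilon ZY^{\frac72}=q^\epsilon\,\frac{Z^3}q\cdot\frac{Z^{3/2}}{q^{5/2}}.
\]
Together with Lemma~\ref{smallcells} this proves \eqref{geo1}.

If $l\mid\delta$, the first term of \eqref{termbound} is at most $q^\epsilon ZY^3/(m\delta)$. These terms add up to $O(q^\epsilon ZY^3)=O(q^\epsilon Z^3/q)$. Let $w\geq0$ be smooth, supported in $[\frac12,3]$ and equal to $1$ on $[1,2]$. To prove \eqref{geo2} it now suffices to show that $\sum_qw(q/Q)I^{(l)}_{m,\delta}$ is negligible when $l\nmid\delta$ and $c\ll Z/Q$. By \eqref{Rl} and \eqref{Il} this sum equals
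\begin{equation}\label{qsum}
 \frac{\varphi(c)}{m\varphi(m)}\sum_{j\in(\Z/l\Z)^\times}\sum_qe\left(-\frac{j\delta q}l\right)w\left(\frac qQ\right)\mathcal{H}_j(qc),
\end{equation}
where, for real $C>0$,
\[
 \mathcal{H}_j(C)=\int_{\Gamma_1(m)\backslash G}\ \sum_{h\in\Gamma_1(m)\backslash\Gamma'(m)}e\left(\frac{j\beta(h)}l\right)F_m(hw_Cg)\overline{F_m(g)}\,dg.
\]

To differentiate in $C$ we use $w_{C/s}=\mathbf{a}(s)w_C$. Let $g\in\mathcal{D}_C$ and write $hw_Cg\in h'\nu(u,z)\mathbf{a}(t)K_\infty$ with $\tau'=h'\cdot i$. This point lies in $\mathcal{D}_C$, so \eqref{box} applies. By \eqref{F},
\[
 F_m(hw_{C/s}g)=\sum_\gamma e\left(\langle e_2/m+sh'u,\gamma^{-1}e_2\rangle+n\Re\gamma\tau'\right)E_{st}(\Im\gamma\tau').
\]
There are $O(Z)$ non-zero terms, and in each of them $|\langle h'u,\gamma^{-1}e_2\rangle|\leq|u|(\Im\gamma\tau')^{-1/2}\ll T$. The volume of $\Gamma_1(m)\backslash\mathcal{D}_C$ is $Q^{O(1)}$. Since $1+T\ll Z/(Qc)\ll Q^{1-\eta}/c$, we get
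\[
 \frac{d^k}{dq^k}\left[w(q/Q)\mathcal{H}_j(qc)\right]\ll_kQ^{O(1)}(cQ^\eta)^{-k},
\]
where the exponent $O(1)$ does not depend on $k$. On the other hand $l\nmid\delta$ implies that $j\delta/l$ has distance at least $1/l\geq1/c$ from $\Z$. By Poisson summation \eqref{qsum} is $O_{B,\eta}(Q^{-B})$ for every $B$.
\end{proof}

\subsection{The generic contribution}

We can now prove the weighted estimates behind the main theorems.

\begin{theorem}\label{weighted}
Let $X\geq1$ and $n\in\mathbb{N}$. If $(n,q)=1$ and $nX\leq q^{5/3}$, then
\[
 \sum_{\pi\in\mathcal{A}(q)}|\lambda_\pi(n)|^2X^{2\sigma_\pi}\ll q^{2+\epsilon}.
\]
If $\eta>0$ and $nX\leq Q^{2-\eta}$, then
\[
 \sum_{\substack{Q\leq q\leq2Q\\(q,n)=1}}\ \sum_{\pi\in\mathcal{A}(q)}|\lambda_\pi(n)|^2X^{2\sigma_\pi}\ll_\eta Q^{3+\epsilon}.
\]
\end{theorem}

\begin{proof}
The sets $\mathcal{A}(q)$ are finite, so we may assume that $q$ and $Q$ are large. Take $Z=nX_0X$, which is then at most $\eta_0q^2$. For $E\in\mathcal{E}$ let $P_{q,E}$ be the corresponding Poincar\'e series. Unfolding and \eqref{fourier} give
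\[
 \langle\varpi,P_{q,E}\rangle=\frac{Z^{3/2}}qA_\varpi\lambda_\pi(n)\int_{\R_+^2}W_\mu^*\left(y_1,\frac{y_2}{X_0X}\right)E(y_1,y_2)\frac{dy_1\,dy_2}{y_1^3y_2^{5/2}}.
\]
The newforms of distinct $\pi\in\mathcal{A}(q)$ are orthogonal. By Lemma~\ref{arch}, Theorem~\ref{first} and Bessel's inequality,
\[
 \sum_{\pi\in\mathcal{A}(q)}|\lambda_\pi(n)|^2X^{2\sigma_\pi}\ll\frac{q^{3+\epsilon}}{Z^3}\sum_{E\in\mathcal{E}}\|P_{q,E}\|^2.
\]
Both claims now follow from Lemma~\ref{geometric}.
\end{proof}

\begin{remark}\label{finite}
Fix a prime $p$ and let $p\nmid q$. Let $a_1,\dots,a_4$ be the Satake parameters of $\Pi_p$, with $|a_1|$ maximal. Multiplying $\sum_k\lambda_\pi(p^k)x^k=\prod_i(1-a_ix)^{-1}$ by $\prod_{i>1}(1-a_ix)$ shows that $|a_1|^k\ll_p\max_{0\leq j\leq3}|\lambda_\pi(p^{k-j})|$ for $k\geq 3$. Theorem~\ref{weighted} with $X=1$ then shows that only $O_p(\mathcal{V}_q^{1-\frac53\sigma+\epsilon})$ representations $\pi\in\mathcal{A}(q)$ have $|a_1|\geq p^\sigma$.
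\end{remark}

\subsection{The endgame}

It remains to add the oldforms and the other types.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{average}]
Let $0\leq\sigma\leq\frac12$, and let $N^{\rm new}_q$ be the number of $\pi\in\mathcal{A}(q)$ with $\sigma_\pi\geq\sigma$. Theorem~\ref{weighted} with $n=1$ gives
\[
 N_q^{\rm new}\ll q^{2-\frac{10}3\sigma+\epsilon}\qquad\text{and}\qquad\sum_{Q\leq q\leq2Q}N_q^{\rm new}\ll Q^{3-4\sigma+\epsilon}.
\]
By Section~\ref{arthur}, type \textbf{(G)} contributes $O(q^\epsilon\sum_{q'\mid q}N^{\rm new}_{q'})$ to $N_q(\sigma;M)$. This is $O(q^{2-\frac{10}3\sigma+\epsilon})$. Its sum over $q\leq Q$ is
\[
 \ll Q^{1+\epsilon}\sum_{q'\leq Q}\frac{N_{q'}^{\rm new}}{q'}\ll Q^{3-4\sigma+\epsilon},
\]
by a dyadic decomposition and $2-4\sigma\geq0$.

A contributing representation of type \textbf{(Y)} comes from two Maa\ss\ newforms with bounded spectral parameters and levels $q_1,q_2$, where $q_1q_2\mid q$. By the Weyl law there are $O(q^{1+\epsilon})$ such pairs, and each gives $O(q^\epsilon)$ forms. All of them have $\sigma_\varpi\leq\frac7{64}<\frac14$ by \cite[Appendix~2]{Ki}. So this type contributes $O(q^{2-4\sigma+\epsilon})$. Since $\mathcal{V}_q\asymp q^2$, both bounds for $N_q^{\rm gen}(\sigma;M)$ follow.

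By Section~\ref{arthur}, the rest of the discrete spectrum consists of the constant function and $O(q^{1+\epsilon})$ forms with $\sigma_\varpi=\frac12$. This gives the bounds for $N_q(\sigma;M)$. Generic forms have $\sigma_\varpi\leq\frac9{22}$, so only the constant function has $\sigma_\varpi>\frac12$.
\end{proof}

\end{document}
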